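\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Gproj}{\operatorname{Gproj}}
\newcommand{\GProj}{\operatorname{GProj}}
\newcommand{\sGp}{\underline{\operatorname{Gproj}}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dsg}{D_{sg}}
\newcommand{\Ddef}{D_{def}}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
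\newcommand{\co}{\mathcal O}
\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\sfF}{\mathsf F}
\newcommand{\tri}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recollements of Gorenstein defect categories]{Existence and non-existence of recollements of Gorenstein defect categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18G80, 16E35, 16E65}
\keywords{Gorenstein defect category, triangular matrix algebra, recollement, contravariantly finite subcategory}

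\begin{abstract}
We determine when the left half of a recollement of bounded derived categories of Artin algebras induces the left half of a recollement of Gorenstein defect categories. The two remaining functors are not required to descend. Let $\Lambda=\tri{A}{M}{B}$ with $M$ of finite projective dimension on both sides. First, we obtain a recollement, with no further condition on $A$ or $M$, whenever $\Gproj B$ is contravariantly finite. For the defect categories of all modules we obtain it for every $B$. Second, we prove that contravariant finiteness is exactly the condition on $B$ under which the canonical left recollement extends for all $A$ and $M$. Finally, we construct an algebra $\Lambda$ of dimension $18$, with $M$ projective on both sides, whose Gorenstein defect category admits no recollement relative to those of $A$ and $B$, for any choice of functors.
\end{abstract}

\maketitle

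\section{Introduction}

The singularity category $\Dsg(A)=D^b(A)/K^b(\proj A)$ of an Artin algebra $A$ goes back to R.~Buchweitz \cite{Bu}, and owes its name to the work of D.~Orlov on Landau--Ginzburg models \cite{Or}. It contains the stable category $\sGp A$ of Gorenstein projective modules as a thick subcategory. The quotient
$\Ddef(A)=\Dsg(A)/\sGp A$
is the Gorenstein defect category of P.~A.~Bergh, D.~A.~Jorgensen and S.~Oppermann \cite{BJO}, which is zero exactly when $A$ is Gorenstein. F.~Kong and P.~Zhang \cite{KZ} described it in terms of Gorenstein projective modules when these form a contravariantly finite subcategory.

Recollements \cite{BBD} reduce the study of such categories to smaller algebras. Let $\Lambda=\tri{A}{M}{B}$ be a triangular matrix algebra, and assume for the moment that $_AM$ and $M_B$ have finite projective dimension. P.~Liu and M.~Lu \cite{LL} showed that $\Dsg(\Lambda)$ is then always a recollement of $\Dsg(A)$ and $\Dsg(B)$. For defect categories, Lu \cite{Lu} used P.~Zhang's description of $\Gproj\Lambda$ \cite{Zh} to construct a left recollement, that is, four of the six functors. He obtained a full recollement when $_AM$ is projective and $\Hom_A(M,A)\in(\Gproj B)^\perp$. H.~Li, Y.~Zheng, J.~Hu and H.~Zhu \cite{LZHZ}, working with all modules, replaced these two assumptions by the condition
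\begin{equation}\label{eq:old}
\text{$M\otimes_BG$ has finite Gorenstein projective dimension for all $G\in\Gproj B$}
\end{equation}
(in their setting $G$ need not be finitely generated). H.~Li, D.~Yang, Y.~Zheng and J.~Hu \cite[Section 4]{LYZH} then proved that \eqref{eq:old} is necessary and sufficient for all six functors of the derived recollement to descend to the defect categories.

However, a functor between Verdier quotients may have an adjoint which is not induced by the adjoint upstairs. The results above therefore do not decide when the recollement exists. In particular, they leave open whether it always exists, as it does for singularity categories. These are the questions which we answer here.

First, for an arbitrary recollement of bounded derived categories of Artin algebras, we give a necessary and sufficient condition for the existence of a recollement of defect categories with the induced embedding, see Theorem \ref{thm:criterion}. For $\Lambda$ as above it says that, for each simple $B$-module $S$, the functor
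\[
\varinjlim_{G\to S}\Hom_{\Ddef(A)}(-,M\otimes_BG),\qquad G\in\sGp B,
\]
is representable. Condition \eqref{eq:old} is the special case in which every term is zero. We deduce that the recollement exists for all $A$ and $M$ as soon as $\Gproj B$ is contravariantly finite, see Theorem \ref{thm:main} and Corollary \ref{cor:main}. This covers all CM-finite and all virtually Gorenstein algebras $B$. For the defect categories of all modules no condition on $B$ is needed, so that \eqref{eq:old} can be dropped from the existence theorem of \cite{LZHZ}, see Theorem \ref{thm:big}.

Second, we show that these hypotheses are sharp. The left recollement extends for all $A$ and $M$ if and only if $\Gproj B$ is contravariantly finite, and a single test algebra suffices, see Theorem \ref{thm:sharp}. If $\pd{}_AM<\infty$ is relaxed to $M\in(\Gproj A)^\perp$, then the corresponding statement holds if and only if $B$ is Gorenstein, see Theorem \ref{thm:gor}.

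These two converses concern recollements extending the canonical left recollement. Our last result makes no restriction on the functors. Over any field there is an $18$-dimensional algebra $\Lambda$, with $M$ projective on both sides, such that $\Ddef(\Lambda)$ admits no recollement relative to $\Ddef(A)$ and $\Ddef(B)$ in either order, see Theorem \ref{thm:counter}. Thus the analogue of the theorem of Liu and Lu is false for finitely generated modules, although it is true for all modules.

\section{Preliminary}

Algebras are Artin algebras over a commutative Artinian ring. Except in Theorem \ref{thm:big}, modules are finitely generated left modules unless we write $\Mod$. We put $D^b(A)=D^b(\mod A)$. Subcategories are full and closed under isomorphisms.

\subsection{Recollements}

\begin{definition}[\cite{BBD}]
A \emph{recollement} of $\cd$ relative to $\cd'$ and $\cd''$ is a diagram of triangle functors
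\[
\xymatrix@C=4em{
\cd'\ar[r]|{\,i_*\,}&\cd\ar@<2ex>[l]^{i^!}\ar@<-2ex>[l]_{i^*}\ar[r]|{\,j^*\,}&\cd''\ar@<2ex>[l]^{j_*}\ar@<-2ex>[l]_{j_!}}
\]
in which $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and the adjunction morphisms of each $Z\in\cd$ fit into triangles
\begin{equation}\label{eq:triangles}
j_!j^*Z\to Z\to i_*i^*Z\to\,,\qquad i_*i^!Z\to Z\to j_*j^*Z\to .
\end{equation}
A \emph{left recollement} consists of $i^*,i_*,j_!,j^*$, subject to the conditions not involving $i^!$ and $j_*$. We say that it \emph{extends} if it is part of a recollement.
\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:rec}
{\rm(a)} Suppose that thick subcategories $\ct'\subseteq\cd'$, $\ct\subseteq\cd$ and $\ct''\subseteq\cd''$ are preserved by the functors of a (left) recollement. Then the induced functors form a (left) recollement of $\cd/\ct$ relative to $\cd'/\ct'$ and $\cd''/\ct''$.

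{\rm(b)} In a left recollement, the objects $Z$ for which $\Hom_\cd(i_*-,Z)$ is representable form a triangulated subcategory containing $\Im i_*$. The left recollement extends if and only if this subcategory is $\cd$.
\end{lemma}

\begin{proof}
(a) Adjoint pairs descend together with their units and counits \cite[Lemma 1.2]{Or}; see also \cite{LL,Lu}.

(b) The functor is representable exactly when there is a triangle $i_*X\to Z\to Z'\to$ with $\Hom(\Im i_*,Z')=0$. A morphism between two such objects $Z$ extends to a morphism of these triangles, and the $3\times3$ lemma gives such a triangle for its cone. Finally, $j^*$ identifies $\cd''$ with $\cd/\Im i_*$. So $j^*$ has a fully faithful right adjoint, with the second triangle in \eqref{eq:triangles}, as soon as $i_*$ has a right adjoint \cite[1.4.4]{BBD}.
\end{proof}

We mark induced functors on quotients by a tilde.

\subsection{Gorenstein projective modules and Gorenstein algebras}

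An acyclic complex $P^\bullet$ of projective $A$-modules is \emph{totally acyclic} if $\Hom_A(P^\bullet,A)$ is acyclic. The modules $Z^0(P^\bullet)$ are the \emph{Gorenstein projective} modules, and they form the category $\Gproj A$. We write $^\perp A$ for the modules $X$ with $\Ext^{>0}_A(X,A)=0$, and $(\Gproj A)^\perp$ for the modules $V$ with $\Ext_A^{>0}(\Gproj A,V)=0$.

\begin{lemma}\label{lem:tate}
{\rm(a)} If $X\in{}^\perp A$, then $\sHom_A(X,Y)\cong\Hom_{\Dsg(A)}(X,Y)$ for every module $Y$.

{\rm(b)} For $W\in D^b(A)$ there is an integer $n_0$ such that the natural map $\Hom_{D^b(A)}(G,W[n])\to\Hom_{\Dsg(A)}(G,W[n])$ is bijective for all $G\in\Gproj A$ and $n>n_0$.
\end{lemma}

\begin{proof}
Part (a) is well known, see \cite[Proposition 1.21]{Or}. If $W$ is a module and $n\geq1$, both groups in (b) equal $\sHom_A(\Omega^nG,W)$. The general case follows by induction on the length of $W$.
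\end{proof}

We regard $\sGp A$ as a thick subcategory of $\Dsg(A)$, and denote its preimage in $D^b(A)$ by $\cg(A)$. It consists of the complexes of finite Gorenstein projective dimension, and
\[
\Ddef(A)=\Dsg(A)/\sGp A\simeq D^b(A)/\cg(A),
\]
see \cite{KZ}. The algebra $A$ is \emph{Gorenstein} if $_AA$ and $A_A$ have finite injective dimension. This is equivalent to $\Ddef(A)=0$ \cite{BJO}. It is \emph{CM-free} if $\Gproj A=\proj A$, and \emph{CM-finite} if it has only finitely many indecomposable Gorenstein projective modules up to isomorphism.

The category $\Gproj A$ is \emph{contravariantly finite} if each module $Y$ receives a map from a Gorenstein projective module through which all such maps factor. This holds for CM-finite algebras, hence for representation-finite algebras and for monomial algebras \cite{CSZ}. It also holds for virtually Gorenstein algebras \cite{Be}. In this case Wakamatsu's lemma \cite[Lemma 1.3]{AR} provides, for each $Y$, an exact sequence
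\begin{equation}\label{eq:approx}
0\to V_Y\to G_Y\to Y\to0,\qquad G_Y\in\Gproj A,\quad \Ext^1_A(\Gproj A,V_Y)=0.
\end{equation}

\begin{lemma}\label{lem:orth}
If $V$ is a module with $\Ext^1_A(\Gproj A,V)=0$, then $\Hom_{\Dsg(A)}(G,V[n])=0$ for all $G\in\Gproj A$ and $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
In $\Dsg(A)$ we have $G[-n]\cong\Omega G'$ for some $G'\in\Gproj A$. So the group in question is $\sHom_A(\Omega G',V)\cong\Ext^1_A(G',V)=0$.
\end{proof}

\section{Gorenstein defect categories}

Let $\Lambda=\tri{A}{M}{B}$. We write a $\Lambda$-module as a triple $(X,Y,\phi)$ with $\phi\colon M\otimes_BY\to X$. The functors $i^*$, $i^!$ and $j^*$ send it to $\Coker\phi$, $X$ and $Y$ respectively, and
\[
i_*X=(X,0,0),\qquad j_!Y=(M\otimes_BY,Y,\id),\qquad j_*Y=(0,Y,0).
\]
Their derived functors form a recollement
\begin{equation}\label{eq:Db}
\xymatrix@C=4em{
D^b(A)\ar[r]|{\,i_*\,}&D^b(\Lambda)\ar@<2ex>[l]^{i^!}\ar@<-2ex>[l]_{i^*}\ar[r]|{\,j^*\,}&D^b(B)\ar@<2ex>[l]^{j_*}\ar@<-2ex>[l]_{j_!}}
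\end{equation}
if and only if $\pd M_B<\infty$, see \cite[Lemma 3.2]{LYZH}. We call this \emph{the triangular case}. Up to Theorem \ref{thm:main}, we allow \eqref{eq:Db} to be any recollement of bounded derived categories of Artin algebras.

For any recollement we put $\Theta=i^!j_!$. In the triangular case,
\[
i^!\Lambda=A\oplus M,\qquad\Theta=M\otimes^{\mathbb L}_B-,
\]
and $\Theta G=M\otimes_BG$ for $G\in\Gproj B$, because $G$ is an arbitrarily high syzygy.

We begin with the obstruction to extending a left recollement of quotients. The colimit below is modelled on Deligne's construction of derived functors \cite[1.2]{De}.

\begin{proposition}\label{prop:abstract}
Consider a recollement of $\cd$ relative to $\cd'$ and $\cd''$, and thick subcategories $\ct',\ct,\ct''$ preserved by $i^*,i_*,j_!,j^*$. For $Y\in\cd''$ define a functor on $\cd'/\ct'$ by
\[
\sfF_Y(X)=\varinjlim_{T\to Y}\Hom_{\cd'/\ct'}(X,\Theta T),
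\]
where the colimit is over the filtered category of morphisms $T\to Y$ in $\cd''$ with $T\in\ct''$.

{\rm(a)} There is an isomorphism $\sfF_Y(X)\cong\Hom_{\cd/\ct}(\tilde i_*X,j_*Y[-1])$, natural in $X$.

{\rm(b)} Let $\mathcal S$ generate $\cd''$ as a triangulated category. The induced left recollement of $\cd/\ct$ extends if and only if $\sfF_Y$ is representable for all $Y\in\mathcal S$. In this case $\sfF_Y$ is representable for all $Y\in\cd''$.

{\rm(c)} If $\sfF_Y$ is representable, there is a morphism $g_0\colon T_0\to Y$ with $T_0\in\ct''$ such that, for every $g\colon T\to Y$ with $T\in\ct''$, the morphism $\Theta g$ factors through $\Theta g_0$ in $\cd'/\ct'$.
\end{proposition}

\begin{proof}
(a) All six functors preserve the subcategories $\ct'$, $i_*\ct'$ and $0$. Hence $\cd_1=\cd/i_*\ct'$ is a recollement of $\cd'/\ct'$ and $\cd''$. By \eqref{eq:triangles}, $\ct$ is generated by $i_*\ct'$ and $j_!\ct''$, so $\cd/\ct=\cd_1/j_!\ct''$.

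Put $W=i_*X$ and $Z=j_*Y$, and consider the triangles
\[
Z[-1]\xrightarrow{\,s\,}Z'\longrightarrow j_!T\xrightarrow{\,g\,}Z,\qquad T\in\ct'',
\]
in $\cd_1$. By the calculus of fractions, $\Hom_{\cd/\ct}(W,Z[-1])$ is the colimit of $\Hom_{\cd_1}(W,Z')$ over the morphisms $s$. Since $\Hom_{\cd_1}(W,Z[n])=0$ for all $n$, the map $\Hom_{\cd_1}(W,Z')\to\Hom_{\cd_1}(W,j_!T)$ is bijective. A morphism between two $s$ under $Z[-1]$, or between two $g$ over $Z$, extends to a morphism of triangles which is the identity on $Z$. These bijections therefore induce mutually inverse maps between the above colimit and the colimit of $\Hom_{\cd_1}(W,j_!T)$ over the morphisms $g$. The latter is $\sfF_Y(X)$, because
\[
\Hom_{\cd_1}(j_!T,j_*Y)\cong\Hom_{\cd''}(T,Y),\qquad\Hom_{\cd_1}(i_*X,j_!T)\cong\Hom_{\cd'/\ct'}(X,\Theta T).
\]

(b) By \eqref{eq:triangles}, $\cd/\ct$ is generated by $\Im\tilde i_*$ and the objects $j_*Y$ with $Y\in\mathcal S$. Now apply (a) and Lemma \ref{lem:rec}(b).

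(c) Let $X_0$ represent $\sfF_Y$. The universal element is the class of some $f\colon X_0\to\Theta T_0$ at an index $g_0\colon T_0\to Y$. The class of $\id_{\Theta T}$ at the index $g$ then equals the class of $fh$ for some $h\colon\Theta T\to X_0$. Applying the canonical map $\sfF_Y\to\Hom_{\cd'/\ct'}(-,\Theta Y)$ gives $\Theta g=(\Theta g_0)fh$.
\end{proof}

The next lemma is a variant of a result of W.~Hu and S.~Pan \cite[Proposition 5.2]{HP}; compare also \cite[Section 3]{Lu} and \cite[Section 3]{Qin}.

\begin{lemma}\label{lem:preserve}
Let $F\colon D^b(A_1)\to D^b(A_2)$ be a triangle functor with a right adjoint $F'$. Then $F$ preserves perfect complexes. If $Z\in\cg(A_1)$ and $\Hom_{\Dsg(A_1)}(Z,F'(A_2)[n])=0$ for all $n\in\mathbb Z$, then $FZ\in\cg(A_2)$.
\end{lemma}

\begin{proof}
A complex $P$ is perfect if and only if, for each bounded complex $W$, we have $\Hom(P,W[n])=0$ for $n\gg0$. The first claim follows by adjunction. Hence $F$ induces a functor on singularity categories.

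Choose $G_m\in\Gproj A_1$ with $G_m\cong Z[m]$ in $\Dsg(A_1)$, for $m\geq0$. There are finitely many simple modules, so there is $d\geq0$ such that $H^n(FX)=0$ for all modules $X$ and all $n<-d$. By Lemma \ref{lem:tate}(b) and the hypothesis, we may enlarge $d$ so that
\[
\Hom(FG_m,A_2[n])\cong\Hom(G_m,F'(A_2)[n])=0\qquad\text{for all }m\geq0,\ n>d.
\]
Take a projective resolution $P^\bullet$ of $FG_m$. Let $W_m$ be the cokernel of $P^{-d-1}\to P^{-d}$ with its projective summands removed. Then $W_m\in{}^\perp A_2$, and $W_m\cong FZ[m-d]$ in $\Dsg(A_2)$.

Let $\Omega W_{m+1}$ be the kernel of a projective cover. By Lemma \ref{lem:tate}(a) it is stably isomorphic to $W_m$. It has no nonzero projective summand: as $\Ext^1(W_{m+1},A_2)=0$, such a summand would split off the projective cover. Hence $\Omega W_{m+1}\cong W_m$ as modules. We splice the sequences $0\to W_m\to Q_m\to W_{m+1}\to0$, where $Q_m$ is the projective cover, with a projective resolution of $W_0$. The result is an acyclic complex of projectives with all cycles in $^\perp A_2$. So $W_0$ is Gorenstein projective, and $FZ\in\cg(A_2)$.
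\end{proof}

\begin{proposition}\label{prop:left}
The functors $i^*,i_*,j_!,j^*$ of \eqref{eq:Db} induce a left recollement of $\Ddef(\Lambda)$ relative to $\Ddef(A)$ and $\Ddef(B)$ if and only if $i_*\cg(A)\subseteq\cg(\Lambda)$. This inclusion holds if $i^!\Lambda$ is perfect. In the triangular case it holds whenever $M\in(\Gproj A)^\perp$.
\end{proposition}

\begin{proof}
The inclusion is necessary for $\tilde i_*$ to be defined. By Lemma \ref{lem:preserve}, the four functors preserve perfect complexes, so they induce a left recollement of singularity categories. The right adjoints of $i^*$ and $j_!$ are among these four functors. Hence $i^*$ and $j_!$ preserve $\cg$, by the same lemma.

Assume the inclusion, and let $Z\in\cg(\Lambda)$. Then $Z'=j_!j^*Z$ lies in $\cg(\Lambda)$ by \eqref{eq:triangles}. In the triangle $i_*\Theta B\to j_!B\to j_*B\to$ the middle term is perfect. Therefore
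\[
\Hom_{\Dsg(\Lambda)}(Z',j_*B[n])\cong\Hom_{\Dsg(\Lambda)}(j_!j^*Z,i_*\Theta B[n+1])=0
\]
for all $n$. Lemma \ref{lem:preserve} with $F=j^*$ gives $j^*Z\cong j^*Z'\in\cg(B)$. Now Lemma \ref{lem:rec}(a) applies.

The last two statements follow from Lemma \ref{lem:preserve} with $F=i_*$, together with Lemma \ref{lem:orth}.
\end{proof}

We call this the \emph{canonical left recollement}. In the triangular case with $_AM$ of finite projective or injective dimension, it is the one found in \cite{Lu}.

\begin{theorem}\label{thm:criterion}
Let \eqref{eq:Db} be a recollement. Then $\Ddef(\Lambda)$ admits a recollement relative to $\Ddef(A)$ and $\Ddef(B)$ in which the embedding of $\Ddef(A)$ is induced by $i_*$ if and only if
\begin{itemize}
\item[(i)] $i_*\cg(A)\subseteq\cg(\Lambda)$, and
\item[(ii)] for each simple $B$-module $S$, the functor $\varinjlim_{T\to S}\Hom_{\Ddef(A)}(-,\Theta T)$ is representable, where $T\to S$ runs over the morphisms in $D^b(B)$ with $T\in\cg(B)$.
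\end{itemize}
If $i^!\Lambda$ is perfect, then {\rm(i)} holds, and the colimit in {\rm(ii)} may be taken over the morphisms $G\to S$ in $\underline{\mod}\,B$ with $G$ Gorenstein projective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:left}, such a recollement exists if and only if (i) holds and the canonical left recollement extends. The simple modules generate $D^b(B)$. So the first statement is Proposition \ref{prop:abstract}(b), applied to \eqref{eq:Db} and the subcategories $\cg$.

If $i^!\Lambda$ is perfect, then $i^!$ preserves perfect complexes. So does $j_*$, by the triangle $i_*i^!j_!B\to j_!B\to j_*B\to$. Hence \eqref{eq:Db} induces a recollement of singularity categories. We may apply Proposition \ref{prop:abstract} to this recollement and the subcategories $\sGp$ instead. Lemma \ref{lem:tate}(a) identifies the index category.
\end{proof}

\begin{theorem}\label{thm:main}
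Let \eqref{eq:Db} be a recollement with $i^!\Lambda$ perfect. If $\Gproj B$ is contravariantly finite, then the canonical left recollement extends to a recollement
\[
\xymatrix@C=4em{
\Ddef(A)\ar[r]|{\,\tilde i_*\,}&\Ddef(\Lambda)\ar@<2ex>[l]^{\mathsf i^!}\ar@<-2ex>[l]_{\tilde i^*}\ar[r]|{\,\tilde j^*\,}&\Ddef(B).\ar@<2ex>[l]^{\mathsf j_*}\ar@<-2ex>[l]_{\tilde j_!}}
\]
For a $B$-module $Y$, and $V_Y$ as in \eqref{eq:approx}, we have $\mathsf j_*Y\cong j_*V_Y[1]$ and $\mathsf i^!\tilde j_!Y\cong\Theta V_Y[1]$.
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:abstract} for the recollement of singularity categories. By Lemma \ref{lem:orth}, every morphism $G\to Y$ in $\Dsg(B)$ with $G\in\sGp B$ factors uniquely through $G_Y\to Y$. So the index category of $\sfF_Y$ has a terminal object, and $\Theta G_Y$ represents $\sfF_Y$. Hence the left recollement extends.

For the same reason $\sfF_{V_Y}=0$. By Proposition \ref{prop:abstract}(a), $j_*V_Y$ is right orthogonal to $\Im\tilde i_*$. Thus $i_*\Theta V_Y\to j_!V_Y\to j_*V_Y\to$ is the second triangle of \eqref{eq:triangles} for $\tilde j_!V_Y$ in the new recollement. The formulas follow, since $Y\cong V_Y[1]$ in $\Ddef(B)$.
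\end{proof}

\begin{corollary}\label{cor:main}
Let $\Lambda=\tri{A}{M}{B}$ with $\pd{}_AM<\infty$ and $\pd M_B<\infty$. The canonical left recollement extends if and only if
\[
\varinjlim_{G\to S}\Hom_{\Ddef(A)}(-,M\otimes_BG),\qquad G\in\sGp B,
\]
is representable for each simple $B$-module $S$. This is the case whenever $\Gproj B$ is contravariantly finite, in particular whenever $B$ is CM-finite or virtually Gorenstein. \qed
\end{corollary}

\begin{example}
Section 3 of \cite{Lu} ends with two algebras for which the functor $i^!$ does not descend to the defect categories. In both of them $M$ has finite projective dimension on each side and $B$ is monomial. By Corollary \ref{cor:main}, a recollement nevertheless exists in both cases.
\end{example}

We now allow infinitely generated modules. Following \cite{LZHZ}, let $\Ddef(\Mod A)$ be the quotient of $D^b(\Mod A)$ by the thick subcategory $\langle\GProj A\rangle$ generated by all Gorenstein projective modules.

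\begin{theorem}\label{thm:big}
Let $\Lambda=\tri{A}{M}{B}$ be an Artin algebra with $\pd{}_AM<\infty$ and $\pd M_B<\infty$. Then $\Ddef(\Mod\Lambda)$ admits a recollement relative to $\Ddef(\Mod A)$ and $\Ddef(\Mod B)$ whose left half is induced by $i^*,i_*,j_!,j^*$.
\end{theorem}

\begin{proof}
The six derived functors form a recollement of the categories $D^b(\Mod-)$ and preserve $K^b(\Proj-)$. Moreover $i^*,i_*,j_!,j^*$ preserve $\langle\GProj-\rangle$. These facts are proved in \cite[Section 4]{LZHZ}. So Proposition \ref{prop:abstract} applies to the quotients $D^b(\Mod-)/K^b(\Proj-)$, with colimits formed in a larger universe.

Over an Artin algebra, every $Y\in\Mod B$ admits an exact sequence $0\to V\to G\to Y\to0$ with $G\in\GProj B$ and $\Ext^1_B(\GProj B,V)=0$, see \cite[Theorem X.2.4]{BR}. Lemma \ref{lem:tate}(a) for $X\in\GProj B$, and hence Lemma \ref{lem:orth}, hold for arbitrary modules with the same proofs. As in Theorem \ref{thm:main}, $G\to Y$ is terminal in the index category, so $\sfF_Y$ is representable. The modules $Y$ generate $D^b(\Mod B)$, which completes the proof.
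\end{proof}

\section{Application: one-point extensions and coextensions}

In this section we show that the hypotheses of Corollary \ref{cor:main} cannot be removed. Our tool is an extension which keeps the singularity category and removes prescribed Gorenstein projective modules. For a division algebra $E$, the equivalence in the next lemma is due to X.-W.~Chen \cite[Propositions 4.1 and 4.2]{Ch}.

\begin{lemma}\label{lem:ext}
Let $E$ be a semisimple algebra, and let $C'=\tri{C}{N}{E}$, respectively $C'=\tri{E}{L}{C}$. Restriction along the projection $C'\to C$ induces an equivalence $\iota\colon\Dsg(C)\to\Dsg(C')$. It identifies $\sGp C'$ with the subcategory of the objects $Z^0(P^\bullet)$, where $P^\bullet$ is totally acyclic over $C$ and $\Hom_C(P^\bullet,N)$, respectively $L\otimes_CP^\bullet$, is acyclic.
\end{lemma}

\begin{proof}
We use the six functors of $C'$. In the first case $\iota=i_*$. The derived adjoint pair $(i^*,i_*)$ preserves perfect complexes. Its counit is invertible, and the cone $j_!j^*Z[1]$ of its unit is perfect because $E$ is semisimple. So $\iota$ is an equivalence. In the second case $\iota=j_*$, and $i_*X$ is projective for every $E$-module $X$. Hence the exact adjoint pair $(j^*,j_*)$ preserves perfect complexes, and its unit has perfect cone. So $\iota$ is again an equivalence, with quasi-inverse $j^*$.

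Let $T^\bullet$ be totally acyclic over $C'$. Applying the functors degreewise gives a degreewise split exact sequence
\[
0\to j_!j^*T^\bullet\to T^\bullet\to i_*i^*T^\bullet\to0.
\]
In the first case $j^*T^\bullet$ is acyclic over $E$, hence contractible. So $T^\bullet$ is homotopy equivalent to $i_*P^\bullet$ for a complex $P^\bullet$ of projective $C$-modules. Such a complex $i_*P^\bullet$ is totally acyclic if and only if $P^\bullet$ and $\Hom_{C'}(i_*P^\bullet,C')=\Hom_C(P^\bullet,C\oplus N)$ are acyclic.

In the second case $\Hom_E(i^*T^\bullet,E)=\Hom_{C'}(T^\bullet,i_*E)$ is acyclic, so $i^*T^\bullet$ is contractible. Then $T^\bullet$ is homotopy equivalent to a complex $j_!P^\bullet$. Such a complex is totally acyclic if and only if $P^\bullet$, $L\otimes_CP^\bullet$ and $\Hom_{C'}(j_!P^\bullet,C')=\Hom_C(P^\bullet,C)$ are acyclic. As $j^*Z^0(j_!P^\bullet)=Z^0(P^\bullet)$, the claim follows.
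\end{proof}

For an algebra $C$, put $\overline C=C/\rad C$ and $C^+=\tri{C}{\overline C}{\overline C}$. If $P^\bullet$ is totally acyclic and $\Hom_C(P^\bullet,\overline C)$ is acyclic, then $\Ext^1_C(Z^0(P^\bullet),\overline C)=0$, so $Z^0(P^\bullet)$ is projective. Hence $C^+$ is CM-free, and we have an equivalence
\begin{equation}\label{eq:plus}
\iota\colon\Dsg(C)\xrightarrow{\ \sim\ }\Dsg(C^+)=\Ddef(C^+).
\end{equation}

\begin{theorem}\label{thm:sharp}
For an Artin algebra $B$ the following are equivalent.

{\rm(a)} $\Gproj B$ is contravariantly finite in $\mod B$.

{\rm(b)} The canonical left recollement of $\Ddef\tri{A}{M}{B}$ extends for every algebra $A$ and every bimodule $_AM_B$ of finite projective dimension on both sides.

{\rm(c)} It extends for $A=B^+$ and $M=B$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:main} gives (a)$\Rightarrow$(b). The bimodule in (c) is the first column of $B^+$, so it is projective on both sides. Hence (b)$\Rightarrow$(c).

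Assume (c). Here $\Theta\colon\Dsg(B)\to\Ddef(A)$ is the equivalence \eqref{eq:plus}. Let $Y$ be a $B$-module, and apply Proposition \ref{prop:abstract}(b),(c) to the singularity categories. We obtain $g_0\colon G_0\to Y$, with $G_0\in\Gproj B$, through which every morphism from a Gorenstein projective module to $Y$ factors in $\Dsg(B)$. By Lemma \ref{lem:tate}(a), the same is true in $\underline{\mod}\,B$. Adding a projective cover $P\to Y$, we get a map $G_0\oplus P\to Y$ through which all such maps factor in $\mod B$.
\end{proof}

\begin{remark}
For the algebra in (c), condition \eqref{eq:old} holds only if $B$ is CM-free, by \eqref{eq:plus}. So every CM-finite algebra $B$ which is neither CM-free nor Gorenstein yields a recollement, with both outer terms nonzero, to which \cite{Lu,LZHZ,LYZH} do not apply.
\end{remark}

The canonical left recollement exists already when $\pd M_B<\infty$ and $M\in(\Gproj A)^\perp$. In this generality the answer is different.

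\begin{theorem}\label{thm:gor}
An Artin algebra $B$ is Gorenstein if and only if the canonical left recollement of $\Ddef\tri{A}{M}{B}$ extends for all $A$ and $M$ with $\pd M_B<\infty$ and $M\in(\Gproj A)^\perp$.
\end{theorem}

\begin{proof}
If $B$ is Gorenstein, then $\Ddef(B)=0$, so $\tilde i_*$ is an equivalence and the left recollement extends.

For the converse let $B'=B[\varepsilon]/(\varepsilon^2)$, $A=(B')^+$ and $M=B$, with $A$ acting through $A\to B'\to B$. Then $M_B$ is free, and $M\in(\Gproj A)^\perp$ because $A$ is CM-free. Under \eqref{eq:plus}, $\Theta$ becomes the functor $D^b(B)\to\Dsg(B')$ given by restriction along $B'\to B$.

Consider the acyclic complex of $B$-$B'$-bimodules
\[
K^\bullet=(\cdots\xrightarrow{\varepsilon}B'\xrightarrow{\varepsilon}B'\xrightarrow{\varepsilon}\cdots).
\]
The functor $K^\bullet\otimes_{B'}-$ sends bounded acyclic complexes and bounded complexes of projectives to acyclic complexes. So it induces a functor $\Psi\colon\Dsg(B')\to D(\Mod B)$. We have $\Psi\Theta Z\cong\bigoplus_{n\in\mathbb Z}Z[n]$ naturally in $Z\in D^b(B)$. Let $\sigma\colon Z\to\Psi\Theta Z$ and $\rho\colon\Psi\Theta Z\to Z$ be the natural inclusion and projection for $n=0$.

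Let $Y$ be a $B$-module. Apply Proposition \ref{prop:abstract}(b),(c) to \eqref{eq:Db}, and let $g_0\colon T_0\to Y$, with $T_0\in\cg(B)$, be the resulting morphism. For $g\colon T\to Y$ with $T\in\cg(B)$ we have $\Theta g=(\Theta g_0)h$ for some $h$. Hence
\[
g=\rho\,(\Psi\Theta g)\,\sigma=g_0\,\rho\,(\Psi h)\,\sigma .
\]
Thus, in a triangle $T_0\xrightarrow{g_0}Y\xrightarrow{f}Y'\to$, the morphism $f$ vanishes on every morphism from a perfect complex. Using brutal truncations of a projective resolution of $Y$, we see that $f$ factors through $(\Omega^nY)[n]$ for all $n\geq1$. Since $Y'$ is bounded, $\Hom((\Omega^nY)[n],Y')=0$ for large $n$. So $f=0$, and $Y$ is a direct summand of $T_0$. Therefore every module lies in $\cg(B)$, and $B$ is Gorenstein.
\end{proof}

It remains to exclude recollements given by other functors. From now on $k$ is any field, and
\begin{equation}\label{eq:example}
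\begin{gathered}
C=k[x,y]/(x^2,y^2),\qquad
A=\begin{pmatrix}C&C/(x)\\0&k\end{pmatrix},\qquad
B=\begin{pmatrix}k&C/(y)\\0&C\end{pmatrix},\\
M=C,\qquad\Lambda=\begin{pmatrix}A&M\\0&B\end{pmatrix}.
\end{gathered}
\end{equation}
Here $A$ and $B$ act on $M$ through their projections onto $C$. Thus $M$ is the first column of $A$ and the second row of $B$, so it is projective on both sides. We have $\dim_k\Lambda=7+4+7=18$.

Write $C=C_x\otimes_kC_y$ with $C_x=k[x]/(x^2)$ and $C_y=k[y]/(y^2)$. Let $\cn_1$ and $\cn_2$ be the thick subcategories of $D^b(C)$ formed by the complexes which are perfect over $C_x$ and over $C_y$ respectively. For $\Gamma=\tri{C}{C}{C}$, put
\[
\cn=\{Z\in D^b(\Gamma)\mid i^*Z\in\cn_1,\ j^*Z\in\cn_2\},\qquad
\cc_a=D^b(C)/\cn_a,\qquad\cd=D^b(\Gamma)/\cn .
\]
The subcategory $\cn$ is generated by $i_*\cn_1$ and $j_!\cn_2$. By Lemma \ref{lem:rec}(a), $\cd$ is a left recollement of $\cc_1$ and $\cc_2$.

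\begin{lemma}\label{lem:identify}
There are triangle equivalences $\Ddef(A)\simeq\cc_1$, $\Ddef(B)\simeq\cc_2$ and $\Ddef(\Lambda)\simeq\cd$.
\end{lemma}

\begin{proof}
As $C$ is self-injective, every $C$-module $Z$ is $Z^0(P^\bullet)$ for a totally acyclic complex $P^\bullet$. The module $C/(x)$ is self-dual, so $\Hom_C(P^\bullet,C/(x))$ is the $k$-dual of $P^\bullet/xP^\bullet$. Since $P^\bullet$ is also totally acyclic over $C_x$, this complex is acyclic if and only if $Z$ is free over $C_x$. Likewise $C/(y)\otimes_CP^\bullet$ is acyclic if and only if $Z$ is free over $C_y$. By Lemma \ref{lem:ext}, $\sGp A$ and $\sGp B$ correspond to the images of $\cn_1$ and $\cn_2$ in $\Dsg(C)$. This gives the first two equivalences.

The algebra $\tri{A}{C}{C}$ is a one-point extension of $\Gamma$, and $\Lambda$ is a one-point coextension of it. By Lemma \ref{lem:ext}, restriction along $\Lambda\to\Gamma$ induces an equivalence $\Dsg(\Gamma)\to\Dsg(\Lambda)$. Restriction commutes with the exact functors $i_*$ and $j_!$, since $M\otimes_BY=Y$ for a $C$-module $Y$. By Proposition \ref{prop:left} and \eqref{eq:triangles}, $\sGp\Lambda$ is generated by $i_*\sGp A$ and $j_!\sGp B$. So it corresponds to the image of $\cn$.
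\end{proof}

We compute morphisms in these categories using cohomology operators, as in the theory of support varieties \cite{AB}. Write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. The exact sequence of bimodules
\[
0\to C_x\to C_x\otimes_kC_x\xrightarrow{\,x\otimes1-1\otimes x\,}C_x\otimes_kC_x\to C_x\to0
\]
defines a Hochschild class $u\in HH^2(C)$, and $C_y$ gives a class $v$ in the same way. The graded ring $R=k[u,v]$ acts on $D^b(C)$ and $D^b(\Gamma)$ by natural transformations $\id\to[2n]$ commuting with the shift. These actions commute with the six functors and pass to Verdier quotients. By the K\"unneth formula, $\Hom^*(k,k)$ is a free $R$-module with generators in degrees $0,1,1,2$. By induction on triangles, $\Hom^*(X,Y)$ is a finitely generated $R$-module for all $X,Y\in D^b(C)$.

Let $\Sigma_1$ and $\Sigma_2$ be the sets of homogeneous elements of $R$ which are not divisible by $v$ and by $u$ respectively.

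\begin{lemma}\label{lem:support}
For $a=1,2$, an object of $D^b(C)$ lies in $\cn_a$ if and only if it is annihilated by an element of $\Sigma_a$.
\end{lemma}

\begin{proof}
By symmetry let $a=1$. Put $N=C/(x)=k\otimes_kC_y$. Since $\Hom^*_C(N,Z)=\Hom^*_{C_x}(k,Z)$, we have $Z\in\cn_1$ if and only if $\Hom^*_C(N,Z)$ is finite-dimensional. On $N$ the class $v$ acts as zero and $u$ has perfect cone. So each $s\in\Sigma_1$ acts bijectively on $\Hom^*_C(N,Z)$ in large degrees. If $s$ annihilates $Z$, it follows that $Z\in\cn_1$.

Conversely, let $Z\in\cn_1$ and $W=\Hom^*(k,Z)$. The cone of $v\colon k\to k[2]$ is a shift of the complex $N\xrightarrow{y}N$. Hence $W/vW$ is finite-dimensional, and $\Sigma_1^{-1}(W/vW)=0$. The ring $\Sigma_1^{-1}R$ is graded local with maximal graded ideal $(v)$, so $\Sigma_1^{-1}W=0$ by Nakayama's lemma. As $k$ generates $D^b(C)$, we get $\Sigma_1^{-1}\Hom^*(Z,Z)=0$.
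\end{proof}

The element $u+v$ lies in $\Sigma_1\cap\Sigma_2$. The cone of any homogeneous $s\in R$ is annihilated by $s^2$, so $u+v$ acts invertibly on $\cc_1$ and $\cc_2$. It also acts invertibly on $\cd$, because the pair $(\tilde i^*,\tilde j^*)$ reflects isomorphisms. Thus
\[
\pi=uv/(u+v)^2
\]
is a natural endomorphism of the identity of each of these three categories. The degree zero part $\co_a$ of $\Sigma_a^{-1}R$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Explicitly, $\co_1=k[v/u]_{(v/u)}$ and $\co_2=k[u/v]_{(u/v)}$.

\begin{lemma}\label{lem:homs}
Let $X,Y\in D^b(C)$.

{\rm(a)} $\Hom_{\cc_a}(X,Y)$ is a finitely generated $\co_a$-module, and $\End_{\cc_a}(k)$ is free of rank two.

{\rm(b)} $\Hom_\cd(i_*X,j_!Y)\cong\Hom_{\cc_1}(X,Y)[\pi^{-1}]\cong\Hom_{\cc_2}(X,Y)[\pi^{-1}]$, compatibly with the action of $\pi$.
\end{lemma}

\begin{proof}
We use the usual central localization argument, compare \cite[Section 3]{Ba}. Let $R$ act on a triangulated category $\cu$, and let $\cu'$ be a thick subcategory each of whose objects is annihilated by an element of $\Sigma_a$. Suppose that the cone of $s$ on $Z$ lies in $\cu'$ for all $s\in\Sigma_a$. Then the canonical map
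\begin{equation}\label{eq:loc}
\Sigma_a^{-1}\Hom^*_\cu(W,Z)\longrightarrow\Hom^*_{\cu/\cu'}(W,Z)
\end{equation}
is bijective for every $W$. It is injective because a morphism which vanishes in the quotient factors through an object of $\cu'$. It is surjective because, if the cone of $t\colon Z\to Z'$ is annihilated by $s$, then $s\colon Z\to Z[\deg s]$ factors through $t$.

By Lemma \ref{lem:support} and \eqref{eq:loc}, $\Hom^*_{\cc_a}(X,Y)=\Sigma_a^{-1}\Hom^*(X,Y)$. Since $\Sigma_a^{-1}R=\co_a[(u+v)^{\pm1}]$, this proves (a).

For (b), take $\cu=D^b(\Gamma)/i_*\cn_1$. As in the proof of Proposition \ref{prop:abstract}, it is a recollement of $\cc_1$ and $D^b(C)$, and $\cd=\cu/j_!\cn_2$. Here $i^!j_!Y=Y$, so
\[
\Hom^*_\cu(i_*X,j_!Y)=\Hom^*_{\cc_1}(X,Y)=\Sigma_1^{-1}\Hom^*(X,Y).
\]
Now \eqref{eq:loc} with $\cu'=j_!\cn_2$ gives $\Hom^*_\cd(i_*X,j_!Y)=\Sigma_2^{-1}\Sigma_1^{-1}\Hom^*(X,Y)$. This is the localization at all nonzero homogeneous elements of $R$, which is obtained from either $\Sigma_a^{-1}\Hom^*(X,Y)$ by inverting $\pi$.
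\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:counter}
Let $\Lambda$ be the algebra \eqref{eq:example}. There is no fully faithful triangle functor from $\Ddef(A)$ or $\Ddef(B)$ to $\Ddef(\Lambda)$ which has both a left and a right adjoint. In particular, $\Ddef(\Lambda)$ admits no recollement relative to $\Ddef(A)$ and $\Ddef(B)$, in either order.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:identify}, it suffices to derive a contradiction from such a functor $\kappa\colon\cc_a\to\cd$. Put $Z=\kappa(k)$. By Lemma \ref{lem:homs}(a), the ring $\End_\cd(Z)\cong\End_{\cc_a}(k)$ is not Artinian. We will show that it is a finite-dimensional $k$-algebra.

\emph{Step 1: for $W\in\cd$, neither $\Hom_\cd(Z,W)$ nor $\Hom_\cd(W,Z)$ contains a nonzero subgroup $U$ with $\pi U=U$.} By adjunction, these groups have the form $\Hom_{\cc_a}(k,W')$ and $\Hom_{\cc_a}(W'',k)$. By Lemma \ref{lem:homs}(a) they are Noetherian modules over $\End_{\cc_a}(k)\cong\End_\cd(Z)$. Next, $\pi$ lies in the radical of $\End_\cd(Z)$. Indeed, for $f\in\End_\cd(Z)$ the images of $1-\pi f$ under $\tilde i^*$ and $\tilde j^*$ are invertible by Lemma \ref{lem:homs}(a), so $1-\pi f$ is invertible. Since $\pi$ is central, the submodule $U'$ generated by $U$ satisfies $\pi U'=U'$. It is finitely generated, so it is zero by Nakayama's lemma.

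\emph{Step 2.} Regard $Z$ as an object of $D^b(\Gamma)$, and put $X=i^*Z$ and $Y=j^*Z$ in $D^b(C)$. We claim that $\pi$ is nilpotent on $X$ in $\cc_1$ and on $Y$ in $\cc_2$. The triangle $j_!Y\to Z\to i_*X\to$ gives an exact sequence
\[
\Hom_\cd(j_!Y[1],j_!X)\xrightarrow{\,\alpha\,}\Hom_\cd(i_*X,j_!X)\xrightarrow{\,\beta\,}\Hom_\cd(Z,j_!X).
\]
By Lemma \ref{lem:homs}(b), $\pi$ acts bijectively on the middle term. So $\beta=0$ by Step 1, and $\alpha$ is surjective. Let $\co_2$ act through $\End_\cd(j_!X)\cong\End_{\cc_2}(X)$. Then $\alpha$ is $\co_2$-linear, and its source $\Hom_{\cc_2}(Y[1],X)$ is finitely generated. By Nakayama's lemma the middle term is zero. It equals $\End_{\cc_1}(X)[\pi^{-1}]$, so $\pi$ is nilpotent on $X$ in $\cc_1$.

The same argument applies to the exact sequence
\[
\Hom_\cd(i_*Y,i_*X[-1])\longrightarrow\Hom_\cd(i_*Y,j_!Y)\longrightarrow\Hom_\cd(i_*Y,Z),
\]
with $\co_1$ acting through $\End_\cd(i_*Y)\cong\End_{\cc_1}(Y)$. It gives $\End_{\cc_2}(Y)[\pi^{-1}]=0$, which proves the claim.

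\emph{Step 3.} By Step 2, $\End_\cd(i_*X)$ and $\End_\cd(j_!Y)$ are finitely generated torsion modules over $\co_1$ and $\co_2$ respectively. So they are finite-dimensional over $k$. On $\Hom_\cd(i_*X,j_!Y)$ the element $\pi$ is both invertible and nilpotent, so this group is zero. Finally $\Hom_\cd(j_!Y,i_*X)=0$, as in any left recollement. The triangle $j_!Y\to Z\to i_*X\to$ now shows that $\End_\cd(Z)$ is finite-dimensional. This is the desired contradiction.
\end{proof}

\begin{remark}
For this algebra the singularity categories form a recollement by \cite{LL}, and so do the defect categories of all modules by Theorem \ref{thm:big}. Corollary \ref{cor:main} shows that $\Gproj B$ is not contravariantly finite for the $7$-dimensional algebra $B$ in \eqref{eq:example}. Algebras with this property were known before, see \cite{BK}.
\end{remark}

\end{document}
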